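# Shot noise in Ostwald ripening processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a finite population of droplets undergoes Ostwald ripening, the growth rate of the critical radius fluctuates erratically. This has been attributed to an instability. Here it is proved that the fluctuations are a Poisson shot noise, and their limiting distribution is obtained explicitly. With $N_0$ droplets initially, the growth-rate parameter is typically close to $27/4$ until times of order $N_0^{3/4}$, well beyond the proposed threshold of instability. After that it is typically close to $-27/8$. The time at which it first diverges is also determined.

## 1 Introduction

In Ostwald ripening, small droplets evaporate and large ones absorb the material which is released. The two groups are separated by a critical radius $x(t)$. The theory of Lifshitz and Slyozov [1] (see also Wagner [2]) predicts that, in dimensionless units, the growth-rate parameter

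$$\nu=\frac{1}{x^2\dot x}$$

approaches $27/4$.

Wilkinson [3] simulated $N_0$ droplets with independent random radii, and found that $\nu$ has erratic and growing fluctuations. The equation for the supersaturation contains a large coefficient $\alpha$. He argued that this amplifies the sampling error of the mean radius, producing fluctuations of order $\Omega=\alpha x/\sqrt N$, where $N$ is the number of survivors. The Lifshitz-Slyozov theory would then fail once $\Omega$ is large. The argument was heuristic. It left open the distribution of the fluctuations, the limit of the harmonic mean of $\nu$, and the effect on the droplet sizes.

This paper settles these questions for the same equations and initial distributions, in the limit $N_0\to\infty$ at fixed $\alpha$. At all times $1\ll t\ll N_0$, the values taken by $\tilde\nu=1/\nu$ are distributed like

$$X_m=\frac{4}{9m}S_m-\frac{8}{27},\qquad m(t)=\Big(\frac{t_*}{t}\Big)^{4/3},\qquad t_*=\sqrt{\frac32}\,\Big(\frac{N_0}{\alpha}\Big)^{3/4},\tag{1}$$

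where $S_m$ has the generalised Dickman distribution with parameter $m$. This has three consequences.

- The criterion $\Omega\gg1$ is not the correct one. It is met when $t\gg N_0^{3/5}$, but $\nu$ remains uniformly close to $27/4$ until $t$ is of order $(N_0/\ln N_0)^{3/4}$.
- The limit $\nu\to27/4$ does eventually fail. For $t\gg t_*$ the critical radius is decreasing for most of the time, with $\nu\approx-27/8$.
- The harmonic mean of $\nu$ and the size distribution retain their Lifshitz-Slyozov forms throughout.

Section 2 gives the equations and states the results. Section 3 controls the size distribution, and section 4 uses this to obtain the fluctuations. Section 5 relates the results to the simulations in [3].

Some other work should be mentioned. The abrupt changes of $\nu$ when single droplets evaporate were noticed in [3]. Ó Náraigh and Gloster [4] simulated finite populations in the case $\alpha=\infty$, and modelled the decay rate of the surface energy as a constant plus a random function with jumps. Molecular noise, treated in [5, 6], is a different effect, absent from the present model.

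For continuous distributions with $\alpha=\infty$, Niethammer and Pego [7] showed that the long-time behaviour depends on the tail of the initial data. Local stability of the smooth similarity solution is treated in [8], coarsening bounds in [9], and global stability for compactly supported data with power-law edges in [10, 11]. These results do not cover a finite population with finite $\alpha$, so the averaged behaviour which is needed here is proved in section 3. That proof borrows the ranking of droplets and the scaling by the largest one from [7], the convexity of the flow from [9], and a change of variables from [10]. The Schwarzian derivative is used as in one-dimensional dynamics [12].

## 2 Theoretical considerations

### 2.1 Fundamental equations

The radii $a_i$ and the supersaturation $s=1/x$ satisfy [3]

$$\dot a_i=\frac{s}{a_i}-\frac1{a_i^2},\qquad \dot s=\kappa\sum_i(1-sa_i),\qquad \kappa=\frac{\alpha}{N_0},\qquad s(0)=1.\tag{2}$$

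Droplet $i$ is removed at the time $t_i$ when its radius vanishes. Sums, and averages $\langle\cdot\rangle$, are over survivors. Write $y_i=sa_i$ and $v_i=a_i^3/3$. Then

$$s+\kappa\sum_iv_i={\rm const},\qquad \frac{d}{dt}\Big(s^2+\kappa\sum_ia_i^2\Big)=-2\kappa\sum_i\frac{(y_i-1)^2}{a_i}\le0.\tag{3}$$

From (2),

$$\tilde\nu=gE,\qquad g=\kappa x^4,\qquad E=\sum_i(y_i-1).$$

Each evaporation removes a term equal to $-1$ from $E$. Differentiating therefore gives the exact equation

$$\dot E=-kE+s^3\sum_i\varphi(y_i)+\sum_j\delta(t-t_j),\qquad k=\kappa\sum_ia_i,\qquad\varphi(y)=\frac1y-\frac1{y^2}.\tag{4}$$

The stiffness appears here as a damping rate $k$. It will be shown that the two forcing terms produce the two terms in (1).

### 2.2 Initial conditions

The initial volumes are independent. Write them as $V_0(r_i)$, where $V_0$ is increasing and the *labels* $r_i$ are unit exponential variables. Two assumptions are made.

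**(A)** $V_0(0)=0$, the derivative $q_0=V_0'$ is continuous and positive on $[0,\infty)$, and $q_0(r+h)/q_0(r)\to1$ as $r\to\infty$, uniformly for bounded $h$.

**(B)** The initial radius $a$ satisfies $1+\alpha\,\mathbb E a^2<Q^2$, where $Q=1+\alpha\,\mathbb Ea^3/3$.

By (3), assumption (B) prevents complete evaporation.

Both distributions used in [3] are covered. For exponentially distributed volumes $q_0$ is constant. For the radius density $\frac{27}{2}a^2e^{-3a}$, one finds $q_0=\frac2{27}(1+3a+\frac92a^2)\sim r^2/27$. The moments $(\mathbb Ea^2,\mathbb Ea^3)$ are $(1.132\ldots,1.404\ldots)$ and $(4/3,20/9)$ respectively, so (B) holds for all $\alpha\ge1$.

### 2.3 Statement of results

Let $S_m=\sum e^{-u/m}$, summed over the points $u$ of a unit-rate Poisson process on $(0,\infty)$. This is the generalised Dickman variable [13, 14], with

$$\mathbb E\,e^{-\theta S_m}=e^{-m\,{\rm Ein}(\theta)},\qquad {\rm Ein}(\theta)=\int_0^1\frac{1-e^{-\theta w}}{w}\,dw.\tag{5}$$

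In the following statements (A) and (B) are assumed, $\alpha$ is fixed, $N_0\to\infty$, and convergence is in probability.

**Theorem 1.** *Let $T\to\infty$ with $T/N_0\to0$. For every $\lambda>1$ and every bounded Lipschitz function $f$,*

$$\frac1T\int_T^{\lambda T}\Big[f(\tilde\nu(t))-\mathbb E f(X_{m(t)})\Big]\,dt\to0 .$$

The theorem describes the histogram of $\tilde\nu$ recorded in a single run. By (5),

$$\mathbb EX_m=\frac4{27},\qquad {\rm Var}\,X_m=\frac{8}{81m}.$$

Equation (5) also shows that $X_m\to4/27$ as $m\to\infty$, and that $X_m\to-8/27$ as $m\to0$. So, apart from a vanishing fraction of $[T,\lambda T]$,

$$\nu\to\frac{27}4\quad(1\ll T\ll t_*),\qquad\qquad \nu\to-\frac{27}8\quad(t_*\ll T\ll N_0).$$

The density of $S_m$ on $(0,1]$ is $e^{-\gamma m}u^{m-1}/\Gamma(m)$, where $\gamma$ is Euler's constant [14]. When $m\le3/2$, the critical radius is therefore decreasing for a fraction $e^{-\gamma m}(2m/3)^m/\Gamma(m+1)$ of the time.

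Large fluctuations first occur somewhat before $t_*$. All jumps of $\tilde\nu$ are upward, so $\nu$ diverges when $\tilde\nu$ first falls to zero.

**Theorem 2.** *Let $T_0\to\infty$ with $T_0=o\big(t_*(\ln N_0)^{-3/4}\big)$.*

*(i) If $T=o\big(t_*(\ln N_0)^{-3/4}\big)$, then $\nu(t)\to27/4$ uniformly for $T_0\le t\le T$.*

*(ii) The time $t_{\rm d}=\inf\{t\ge T_0:\tilde\nu(t)\le0\}$ satisfies*

$$\frac{t_{\rm d}}{t_*}\,(\ln N_0)^{3/4}\to(4I)^{3/4},\qquad I=\max_{\theta>0}\Big[{\rm Ein}(\theta)-\frac{2\theta}3\Big]\approx0.132 .$$

## 3 Evolution of the size distribution

Fix a range of times $T_0\le t\le T_1$, with $T_0\to\infty$ and $T_1/N_0\to0$. The Lifshitz-Slyozov distribution, with averages $\langle\cdot\rangle_{\rm LS}$, has tail $e^{-z_{\rm LS}(y)}$, where

$$z_{\rm LS}(y)=\int_0^y\frac{3u^2\,du}{(u+3)(\frac32-u)^2},\qquad 0\le y<\tfrac32 .$$

Let $\rho(t)$ be the label of a droplet which would evaporate at exactly time $t$. This section proves the following.

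**Proposition 3.** *Uniformly for $T_0\le t\le T_1$,*

$$\frac{x^3}{t}\to\frac49,\qquad \frac{tN}{N_0}\to B=\frac{27Q}{4\alpha\langle y^3\rangle_{\rm LS}},\qquad t\dot\rho\to1,\qquad\langle f(y)\rangle\to\langle f(y)\rangle_{\rm LS},$$

*for every continuous $f$ with $|f(y)|\le C(1+y^3)$.*

Since $\tilde\nu=\frac13\,d(x^3)/dt$, the first limit shows that the harmonic mean of $\nu$ over $[T,\lambda T]$ tends to $27/4$.

### 3.1 Test droplets

Given the function $s(t)$ produced by (2), let $V(r,t)$ and $a(r,t)$ be the volume and radius of a test droplet with initial volume $V_0(r)$. The real droplets are those with $r=r_i$. Test droplets keep their order. Label $r$ evaporates at a time $t_{\rm e}(r)$, and $\rho$ is the inverse of this function. Write $z=r-\rho(t)$ and $q=\partial_rV$.

The volume obeys $\partial_tV=sa-1$, which equals $-1$ at evaporation. Hence

$$q(r,t)=q_0(r)\exp\int_0^t\frac{s}{a^2}\,dt',\qquad \dot\rho=\frac1{q(\rho,t)}.\tag{6}$$

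The exponential factor decreases with $r$, so (A) gives

$$q(r',t)\le Ce^{(r'-r)/2}q(r,t),\qquad r'\ge r\ge\rho.\tag{7}$$

It is also useful to follow the area $A=a^2$ and its derivative $W=\partial_rA=2q/a$:

$$\partial_tA=2s-2A^{-1/2},\qquad\partial_t\ln W=a^{-3}.\tag{8}$$

Let $\Phi$ map the initial area to the area at time $t$. Its derivative $\Phi'=\exp\int_0^t a^{-3}dt'$ is decreasing. Its Schwarzian derivative $\mathcal S=\Phi'''/\Phi'-\frac32(\Phi''/\Phi')^2$ starts at zero and obeys $\partial_t\mathcal S=\frac{15}4a^{-7}\Phi'^2\ge0$. The function $\psi=\Phi'^{-1/2}$ satisfies $\psi''=-\mathcal S\psi/2$. Thus **$\psi$ is positive, increasing and concave** on the range of surviving areas.

Assumption (A) implies $q_0/V_0\to0$, so that $W_0=W(\cdot,0)$ also satisfies $W_0(r+h)/W_0(r)\to1$. Together with the concavity of $\psi$, this gives

$$W(\rho+z,t)\asymp W(\rho+1,t),\qquad1\le z\le3.\tag{9}$$

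Here $\asymp$ means that the ratio lies between positive constants.

Let $\mathcal N(r)$ be the number of labels exceeding $r$. Then $M(r)=e^r\mathcal N(r)/N_0$ is a non-negative martingale, with mean $1$ and variance $(e^r-1)/N_0$. Put $R=\frac12\ln(N_0T_1)$ and fix a large number $K$. By Doob's inequalities and the law of large numbers, there is an event of probability at least $1-1/K-o(1)$ on which:

- $M(r)\le K$ for all $r$;
- $M(r)=1+o(1)$ uniformly for $r\le R$;
- the initial values of $\langle a^2\rangle$ and $\langle a^3\rangle$ differ from their expectations by $o(1)$.

Since $K$ is arbitrary, it suffices to work on this *good event*. The rest of this section is deterministic. Constants $c,C>0$ depend only on $K$, $\alpha$ and $V_0$.

### 3.2 Uniform bounds

**Lemma 4.** *For large $N_0$ and $C\le t\le ce^R$,*

$$e^\rho\asymp t,\quad\dot\rho\asymp t^{-1},\quad s\asymp t^{-1/3},\quad k\asymp t^{-2/3},\quad A(\rho+1,t)\asymp W(\rho+1,t)\asymp t^{2/3},$$

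$$ct\min(z,1)\le V(\rho+z,t)\le Cte^{z/2},\qquad q(\rho+z,t)\le Cte^{z/2}.$$

*Proof.* Consider times at which $\rho\le R-1$.

*Droplet sizes.* Put $U=V(\rho+1,t)$. Integrating (7) gives $q(\rho+1,t)\le CU$, $q(\rho,t)\ge cU$, and

$$cU\min(z,1)\le V(\rho+z,t)\le CUe^{z/2}.$$

Because $\sum_iv_i=\int_\rho^\infty\mathcal N q\,dr$, it follows that $\kappa\sum_iv_i\asymp e^{-\rho}U$. But (3) and (B) give $s\le Q-c$, so that $\kappa\sum_iv_i\asymp1$. Hence

$$U\asymp e^\rho,\qquad\langle a\rangle\asymp e^{\rho/3},\qquad k\asymp e^{-2\rho/3},\qquad\dot\rho\le Ce^{-\rho}.$$

*Supersaturation.* Equation (2) reads $\dot s=k(1/\langle a\rangle-s)$. So $u=se^{\rho/3}$ obeys

$$\dot u=k\big(e^{\rho/3}/\langle a\rangle-u\big)+u\dot\rho/3 .$$

This keeps $u$ bounded below. Once $\rho$ exceeds a constant, $\dot\rho/3\le k/2$, which keeps $u$ bounded above. Before then it is bounded because $s\le Q$. Thus $s\asymp e^{-\rho/3}$.

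*Rate of coarsening.* Define

$$\omega(r)=e^{-2r/3}W(r+1,t_{\rm e}(r)),\qquad\Delta=e^{-r}[t_{\rm e}(r+1)-t_{\rm e}(r)].$$

Between $t_{\rm e}(r)$ and $t_{\rm e}(r+1)$ we have $A(r+2,t)\asymp e^{2r/3}$ and $W(r+2,t)\le Ce^{2r/3}$. By (8), $W(r+2,t)$ grows exponentially at a rate of at least $ce^{-r}$. Using (9) for its starting value, we find that $\Delta$ is finite and that

$$C\ge\omega(r+1)\ge c\,\omega(r)e^{c\Delta}.\tag{10}$$

The gap $G=A(r+2,t)-A(r+1,t)$ starts below $C\omega(r)e^{2r/3}$ and ends equal to $A(r+2,t)$. While $G\le A(r+2,t)/2$, it obeys $\dot G\le G/a(r+1,t)^3\le Ce^{-r}G$. Therefore $e^{C\Delta}\ge c/\omega(r)$. Inserting this into (10) gives

$$\omega(r+1)\ge c\,\omega(r)^{1-\delta_0}$$

for some $\delta_0\in(0,1)$.

For $0\le r\le1$ we have $\omega\ge c$, since $W$ increases with time. By induction $\omega\ge c$ for all $r$ in the range considered, and then (10) gives $\Delta\le C$. Hence $t_{\rm e}(r)\le Ce^r$. With $\dot\rho\le Ce^{-\rho}$, this shows that $e^\rho\asymp1+t$.

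*Small droplets.* If a test droplet has $y=sa$ below a small constant, then $sa\le1/2$ for the rest of its life. Its remaining lifetime then lies between $V$ and $2V$. Consequently

$$V(r,t)\ge c\min\big(t,\;t_{\rm e}(r)-t\big).\tag{11}$$

So the integral of $s/a^2$ from $t_{\rm e}(r-1)$ to $t_{\rm e}(r)$ is bounded. Since $q(r,t_{\rm e}(r-1))\le Ce^r$, equation (6) gives $q(\rho,t)\le Ct$. The remaining bounds follow from (6) and (7). ∎

### 3.3 Passage to the long-time limit

Take any sequence of times $T\in[T_0,T_1]$, and rescale:

$$\hat V(r,t)=\frac{V(r+\ln T,Tt)}{T},\qquad\hat\rho(t)=\rho(Tt)-\ln T,\qquad\hat s(t)=T^{1/3}s(Tt).$$

Set $V=0$ after evaporation. Because $e^R/T_1\to\infty$, Lemma 4 makes $\hat V$ and $\hat\rho$ uniformly Lipschitz on compact sets with $t>0$. Along a subsequence they converge locally uniformly.

The empirical distribution of the $r_i-\rho$ tends to the unit exponential, with tail bounded by $Ce^{-z}$. Also $\hat V\le Ce^{z/2}$ locally in $t$. So averages over survivors converge locally uniformly to integrals against $e^{-z}dz$. The rescaled relaxation rate $Tk$ diverges, so $\hat s$ converges locally uniformly to the limit of $1/\langle\hat a\rangle$.

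Finally, $W=\Phi'W_0$. On bounded intervals of the shifted label, the suitably normalised initial area tends to an affine function in $C^1$. Locally bounded concave functions form a locally equicontinuous family. So $\hat W$ converges locally uniformly in $r>\hat\rho(t)$ for each $t$, and the limit inherits the properties of $\psi$.

Dropping the hats, the limit is defined for all $t>0$ and has the following properties.

- **(a)** Equation (8) holds for $r>\rho(t)$, with $A=0$ at $r=\rho(t)$. The function $s$ is continuous, and $1/s=\int_0^\infty a(\rho+z,t)e^{-z}dz$.
- **(b)** The bounds of Lemma 4 on $\rho$, $\dot\rho$, $s$, $A$ and $W$ hold for all $t>0$ (almost everywhere for $\dot\rho$).
- **(c)** $W^{-1/2}$ is positive, non-decreasing and concave in $r$.

### 3.4 Identification of the limit

**Lemma 5.** *If (a), (b) and (c) hold, then $x^3=4t/9$, the difference $\rho-\ln t$ is constant, and $z=z_{\rm LS}(y)$.*

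*Proof. The largest droplet.* By (c), for $r<r'$,

$$W(r,t)\ge W(r',t)\ge(z/z')^2\,W(r,t).\tag{12}$$

Hence $A\le C(1+z)t^{2/3}$, which tends to zero as $t\to0$ at fixed $r$. Equation (8) now gives $A\le2\int_0^ts\,dt'\le Ct^{2/3}$. So $A_*=a_*^2=\lim_{r\to\infty}A$ is finite, satisfies $A_*\asymp t^{2/3}$, and solves the first equation of (8).

Put $D=A_*-A$ and $\zeta=a/a_*$. Introduce a time $\sigma\in\mathbb R$ by $d\sigma=dt/a_*^3$. At a fixed label, $dz/d\sigma\asymp-1$ and

$$\partial_\sigma\ln W=\zeta^{-3},\qquad\partial_\sigma\ln D=\frac2{\zeta(1+\zeta)}.\tag{13}$$

By (12), $D\ge zW/4$, so $|\partial_r\ln D|\le4/z$. For any two labels, the ratios $W(r)/W(r')$ and $D(r)/D(r')$ therefore tend to $1$ as $\sigma\to-\infty$.

*Decay of the tail.* The $\zeta$-derivatives of the two right-hand sides in (13) have ratio

$$\beta(\zeta)=\frac{3(1+\zeta)^2}{2\zeta^2(1+2\zeta)},$$

which decreases to $\beta(1)=2$. Suppose that $\zeta\ge\zeta_0$ whenever $z\ge z_0$, at all times. Integrating (13) from $\sigma=-\infty$ gives

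$$\frac{W(r)}{W(r')}\le\Big(\frac{D(r)}{D(r')}\Big)^{\beta(\zeta_0)},\qquad z_0\le z<z'.$$

Take $z=z_0$, where $W\ge cA_*/z_0^2$ and $D\le A_*$. Then $d=D/A_*=1-\zeta^2$ satisfies $\partial_zd\le-c\,d^{\beta(\zeta_0)}$ beyond $z_0$, with $c$ depending on $z_0$. So $d\le Cz^{-1/(\beta(\zeta_0)-1)}$.

Applying this with $z_0=1$ shows that $\zeta\to1$ as $z\to\infty$, uniformly in time. Applying it again, with $z_0$ so large that $\beta(\zeta_0)\le5/2$, gives

$$1-\zeta^2\le Cz^{-2/3}.\tag{14}$$

*Change of variables.* Define

$$p=\frac{e^\sigma}D,\qquad\Theta(\sigma)=A_*e^{-\sigma},\qquad P=p\,\Theta=\frac1{1-\zeta^2}.$$

Then $p_r=\partial_rp=e^\sigma W/D^2$, and (13) gives

$$\partial_\sigma\ln p=-\frac{(1-\zeta)(2+\zeta)}{\zeta(1+\zeta)},\qquad\partial_\sigma\ln p_r=\frac{(1-\zeta)^2(1+3\zeta+\zeta^2)}{\zeta^3(1+\zeta)}.\tag{15}$$

By (14), the second expression has a uniformly bounded integral over the past of any label with $z\ge1$. So $p_r$ has a positive limit as $\sigma\to-\infty$. The ratio limits above show that this is the same for all labels, and the origin of $\sigma$ can be chosen to make it $1$.

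At $z=1$ we now have both $p_r\asymp1$ and $\Theta p_r=A_*W/D^2\asymp1$. Hence $\Theta_-=\inf\Theta$ is positive and $\Theta_+=\sup\Theta$ is finite.

Dividing the equations (15) gives $d\ln p_r=-h(P)\,d\ln p$ along each label, where

$$h=\frac{(1-\zeta)(1+3\zeta+\zeta^2)}{\zeta^2(2+\zeta)}$$

is a decreasing function of $P$. Let

$$\eta(P)=\exp\Big(-\int_P^\infty h\,\frac{dP'}{P'}\Big)=\frac{3\zeta(1+\zeta)^2}{4(2+\zeta)},$$

with $\eta=0$ for $P\le1$. In the distant past $p\to\infty$, and at all times $p\Theta_-\le P\le p\Theta_+$. Integrating along the label gives $\eta(p\Theta_-)\le1/p_r\le\eta(p\Theta_+)$. At fixed time, this says

$$\frac{\eta(P\Theta_-/\Theta)}{\Theta}\le\frac{\partial z}{\partial P}\le\frac{\eta(P\Theta_+/\Theta)}{\Theta},\qquad z=0\ \text{ at }P=1.\tag{16}$$

*Maximum principle.* Put

$$Z(\zeta)=\int_1^P\eta\,dP'=\int_0^\zeta\frac{3u^2\,du}{2(2+u)(1-u)^2},\qquad F(\Theta)=\int_0^1e^{-Z(\zeta)/\Theta}d\zeta .$$

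The function $F$ is strictly increasing. From (a),

$$\frac{d\ln\Theta}{d\sigma}=\frac2{\langle\zeta\rangle}-3,\qquad\langle\zeta\rangle=\frac1{sa_*}=\int_0^1e^{-z(\zeta)}d\zeta.$$

Since $\Theta$ is bounded and $C^1$, there is a sequence of times along which $\Theta\to\Theta_+$ and $d\Theta/d\sigma\to0$. Along it $\langle\zeta\rangle\to2/3$, so the upper bound in (16) gives $F(\Theta_+)\le2/3$. The same argument at the infimum gives $F(\Theta_-)\ge2/3$. Therefore $\Theta$ is constant, $sa_*=3/2$, and $z=Z(\zeta)/\Theta$.

Equation (8) now gives $a_*^3=3t/2$, so that $x^3=4t/9$. It also gives $\partial_\sigma\zeta=-(1-\zeta)^2(2+\zeta)/(2\zeta^2)$, whence $d\rho/d\sigma=3/(4\Theta)$ and $\rho=(\ln t)/(2\Theta)+{\rm const}$. By (b), $\Theta=1/2$. Finally, $2Z(2y/3)=z_{\rm LS}(y)$. ∎

*Proof of Proposition 3.* Every sequence $T$ has a subsequence whose limit is described by Lemma 5. This gives the uniform limits of $x^3/t$ and $\langle f(y)\rangle$. The limit of $tN/N_0$ follows from the conservation law (3).

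For $\dot\rho$, equation (6) gives, with $r=\hat\rho(t)$,

$$\frac1{d\hat\rho/dt}=\hat q(r,t/2)\exp\int_{t/2}^t\frac{\hat s}{\hat a^2}\,dt'.$$

The first factor converges because $\hat W$ does. The integral converges by dominated convergence, using (11). The same formula holds for the limiting solution, where its value is $t$. ∎

One average will be needed explicitly. In the limiting solution, $\int_\rho^\infty ae^{-r}dr=e^{-\rho}x$ is proportional to $t^{-2/3}$. Differentiating, and using $\partial_ta=s^2\varphi(y)$, gives

$$\langle\varphi\rangle_{\rm LS}=-\frac{2x^3}{3t}=-\frac8{27}.\tag{17}$$

## 4 Fluctuations of the growth-rate parameter

### 4.1 Response to evaporation events

The evaporation times depend on all of the droplets, through $s(t)$. This dependence can be removed by a change of clock.

Order the labels so that $r_1>r_2>\dots$. By Rényi's representation [15], the numbers $j(r_j-r_{j+1})$ are independent unit exponential variables. Define the decreasing function

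$$\tau(t)=\int_{\rho(t)}^\infty\mathcal N(r)\,dr .$$

Droplet $j$ evaporates when $\tau$ reaches $\tau_j=\sum_{i<j}i(r_i-r_{i+1})$. Thus $\tau_2,\tau_3,\dots$ are *exactly* the first points of a unit-rate Poisson process. Extend this process to the whole half-line.

Put $\bar m(\tau)=m(BN_0/\tau)$. On the good event, Proposition 3 gives

$$\tau\sim\frac{BN_0}t,\qquad\dot\tau\sim-\frac\tau t,\qquad g\sim\frac4{9\bar m},\qquad k\,dt\sim\frac{|d\tau|}{\bar m},\qquad\frac\tau{\bar m}\asymp t^{1/3}.\tag{18}$$

The relative errors are bounded by a deterministic $o(1)$. They are uniform on $[T_0/4,4T_1]$, since the range in Proposition 3 was arbitrary. For a cut-off $L$, define

$$Y_L(\tau)=\frac1{\bar m}\sum_{0\le\ell_j\le L}e^{-\ell_j},\qquad\ell_j=\frac{\tau_j-\tau}{\bar m(\tau)}.$$

**Lemma 6.** *Write*

$$\tilde\nu(t)=\frac49Y_L(\tau(t))-\frac8{27}+e(t).\tag{19}$$

*Given $\delta>0$, for every sufficiently large $L$, each of the following holds with probability at least $1-\delta$ when $N_0$ is large.*

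*(i) $T^{-1}\int_T^{\lambda T}|e|\,dt\le\delta$, for $T$ and $\lambda$ as in Theorem 1.*

*(ii) $|e|\le\delta$ throughout $[T_0,T_1]$, provided $m(T_1)/\ln N_0$ is bounded below by a positive constant.*

*Proof.* In case (ii), Chernoff's bound and a union bound show that, with probability tending to one, every interval $[\tau,\tau+\bar m(\tau)]$ in the relevant range contains at most $C\bar m$ points. By (18), this is equivalent to the following statement:

$(*)$ An interval of duration $t^{2/3}$ within $[t/2,2t]$ contains at most $CN(t)\,t^{-1/3}$ evaporations.

Integrate (4) from $t/2$ to $t$, and multiply by $g(t)$. There are three contributions.

*Initial value.* Since $g|E|\le CgN\le Ct^{1/3}$, this contribution is at most $Ct^{1/3}\exp(-ct^{1/3})$, which tends to zero.

*Continuous forcing.* We have $gs^3N/k=1/\langle y\rangle$, so this contribution is

$$\int_{t/2}^tk(t')\exp\Big(-\int_{t'}^tk\Big)\,\frac{g(t)}{g(t')}\,\frac{\langle\varphi\rangle(t')}{\langle y\rangle(t')}\,dt'.$$

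The kernel has mass $1-o(1)$ and is concentrated on $t-t'=O(t^{2/3})$. Replace $\varphi(y)$ by the bounded function $\varphi(\max(y,\varepsilon))$. By Proposition 3 the integral then converges uniformly. By (17), its limit approaches $-8/27$ as $\varepsilon\to0$.

The replacement changes $\varphi$ by at most $y^{-2}$, and only where $y<\varepsilon$. Such a droplet has remaining lifetime $u=t_i-t'\le C\varepsilon^3t$, and (11) gives $y^{-2}\le C(t/u)^{2/3}$. The error is therefore at most

$$\frac C{N(t)}\int_0^{C\varepsilon^3t}u^{-2/3}\sum_{t/2\le t_i\le2t}\exp\Big(-\frac{c\,|t+u-t_i|}{t^{2/3}}\Big)\,du.\tag{20}$$

Average this over $[T,\lambda T]$. Each exponential integrates to $O(T^{2/3})$, there are $O(N)$ terms, and the $u$-integral is $O(\varepsilon T^{1/3})$. So the average is at most $C\varepsilon$. Under $(*)$ the sum is at most $CNt^{-1/3}$, and (20) is at most $C\varepsilon$ at every time.

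*Evaporations.* These contribute $g(t)\sum_{t/2<t_j\le t}\exp(-\int_{t_j}^tk)$. By (18), the exponent satisfies $\int_{t_j}^tk\ge c\ell_j$ for every term. It equals $(1+o(1))\ell_j$ when $\ell_j\le L$, because $L\bar m=o(\tau)$. The difference from $\frac49Y_L$ is therefore at most

$$\frac C{\bar m}\sum_{\tau\le\tau_j\le3\tau}\big(o(1)+\mathbf 1_{\ell_j>L}\big)e^{-c\ell_j}.\tag{21}$$

At a deterministic $\tau$, the expectation of (21) is at most $o(1)+Ce^{-cL}$. On the good event, $dt/T\asymp|d\tau|/\tau$, and $\tau$ stays within a deterministic interval of bounded logarithmic length. Markov's inequality therefore controls the time average of (21). In case (ii), the bound on the number of points shows that (21) is itself at most $o(1)+Ce^{-cL}$, uniformly.

Choosing $K$ large, then $\varepsilon$ small and $L$ large, proves the lemma. ∎

### 4.2 Distribution of the fluctuations

*Proof of Theorem 1.* By Lemma 6(i), $\tilde\nu$ may be replaced by $\frac49Y_L-\frac8{27}$, with an arbitrarily small error. Since $f$ is bounded, (18) shows that the time average differs by $o(1)$ from

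$$\int_{BN_0/\lambda T}^{BN_0/T}f\Big(\frac49Y_L(\tau)-\frac8{27}\Big)\,\frac{BN_0}{T\tau^2}\,d\tau .$$

The limits and the weight are now deterministic. Values of $Y_L$ are independent when their arguments differ by more than $CL\bar m$, which is a vanishing fraction of the range of integration. So the variance of the integral tends to zero.

At each $\tau$, the variable $Y_\infty$ has exactly the distribution of $S_{\bar m}/\bar m$, and $\mathbb E|Y_\infty-Y_L|=e^{-L}$. Substituting $t=BN_0/\tau$, the mean of the integral is

$$\frac1T\int_T^{\lambda T}\mathbb Ef(X_{m(t)})\,dt+O(e^{-L}).$$

Letting $L\to\infty$ completes the proof. ∎

### 4.3 The first divergence

*Proof of Theorem 2.* The variable $\bar mY_L$ is compound Poisson, with cumulant generating function $\bar m\int_0^L(\exp(\theta e^{-\ell})-1)\,d\ell$. Cramér's theorem [16] gives, for $0<u<1-e^{-L}$ and $\bar m\to\infty$,

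$$\mathbb P(Y_L\le u)=e^{-\bar m[I_L(u)+o(1)]},\qquad I_L(u)=\sup_{\theta>0}\Big[\int_0^L\big(1-e^{-\theta e^{-\ell}}\big)d\ell-\theta u\Big].\tag{22}$$

Note that $I_L(u)\to I$ as $L\to\infty$ and $u\to2/3$. Also, any fixed deviation of $Y_L$ from its mean $1-e^{-L}$ has probability at most $e^{-c\bar m}$.

Cover the range of $\tau$ corresponding to $[T_0,T]$, where $T\le t_*$, by a grid with local spacing $\delta\bar m$. By (18), it has at most $CT^{1/3}/\delta\le CN_0^{1/4}/\delta$ points. Values between grid points are controlled by

$$Y_{L+1}(\tau)\ge e^{-2\delta}\,Y_L(\tau'),\qquad\tau\le\tau'\le\tau+\delta\bar m(\tau),\tag{23}$$

which holds term by term for small $\delta$ and large $N_0$.

In case (i), $m(T)/\ln N_0\to\infty$. A union bound, followed by (23), shows that $Y_L$ is uniformly within $O(\delta+e^{-L})+o(1)$ of $1$. Lemma 6(ii) then gives $\tilde\nu\to4/27$ uniformly.

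For (ii), fix $\varepsilon\in(0,1)$. First choose $T$ so that $m(T)=(1+\varepsilon)\ln N_0/(4I)$. Take $\delta$ small and $L$ large. By (22), each grid point has probability at most $N_0^{-(1+\varepsilon/2)/4}$ of satisfying $Y_L\le e^{2\delta}(\frac23+3\delta)$. With probability tending to one, none does so. Then (23), and Lemma 6(ii) with cut-off $L+1$, give $\tilde\nu>0$ on $[T_0,T]$. Since $\delta$ can be arbitrarily small, $\mathbb P(t_{\rm d}\ge T)\to1$.

Next choose $T$ so that $m(T)=(1-\varepsilon)\ln N_0/(4I)$. The middle third of $[T,(1+\varepsilon)T]$ corresponds, through $\tau=BN_0/t$, to a deterministic range of $\tau$. This range contains $N_0^{1/4-o(1)}$ points whose windows $[\tau,\tau+L\bar m]$ are disjoint, so their values of $Y_L$ are independent. For small $\delta$ and large $L$, (22) shows that each has probability at least $N_0^{-(1-\varepsilon/2)/4}$ of satisfying $Y_L\le\frac23-3\delta$. With probability tending to one, at least one does so, and Lemma 6(ii) gives $\tilde\nu<0$ at the corresponding time. Hence $\mathbb P(t_{\rm d}\le(1+\varepsilon)T)\to1$.

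Letting $\varepsilon\to0$ gives $m(t_{\rm d})/\ln N_0\to1/(4I)$, which is the assertion. ∎

## 5 Concluding remarks

The erratic behaviour of $\nu$ is the damped response of the supersaturation to individual evaporations. Each one raises $\tilde\nu$ by exactly $g=\alpha x^4/N_0$, and its effect decays at the rate $k$. The parameter $m\sim4/(9g)$ is the mean number of evaporations in one relaxation time. When $m$ is small, the spikes are rare and large. They carry the whole of the growth of $x$, and between them $\tilde\nu$ rests at $-8/27$.

The limiting distribution has standard deviation $\sqrt{2g/9}$. This is of order $\sqrt{\alpha x/N}$, which is smaller than $\Omega$ by a factor of order $\sqrt{\alpha x}$. The estimate in [3] treats the $y_i$ as independent. However, they share the factor $s$, which adjusts so as to cancel the slowly varying sampling error of the mean radius. Only the most recent evaporations remain uncompensated.

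The results account qualitatively for the simulations reported in [3]. For $N_0=10^7$ and $\alpha=25$, the values of $x$ tabulated there give $4/(9g)\approx45$ at $t=800$, and $4/(9g)\approx2.5$ at $t=8000$. Exponential shot noise is close to an Ornstein-Uhlenbeck process in the first case, and is a sawtooth in the second. These are the two forms which were observed. By Proposition 3, the reported departures from the Lifshitz-Slyozov size distribution disappear in the limit considered here.

No rate of convergence has been obtained, so the corrections at $N_0=10^7$ may be appreciable, particularly for the logarithmic law in Theorem 2. The results concern the mean-field equations (2), in which all droplets experience the same supersaturation. They do not describe the final stage, $t\asymp N_0$, when only a few droplets remain.
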